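\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\zz{\mathbf{z}}
\newcommand\W[1]{W_{\ge}^{#1}}
\newcommand\oW[1]{\mathring{W}_{\ge}^{#1}}
\newcommand\La{\Lambda_{\alpha,N}^{N+1}}
\newcommand\T[1]{T_{\alpha,t}^{#1}}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\cS{\mathcal{S}}

\begin{document}
\title[Fixed-parameter intertwining of Laguerre processes]
{A short proof of the fixed-parameter intertwining of Laguerre processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov and Kawamoto found a Markov kernel that intertwines the Laguerre processes of the same parameter $\alpha>-1$ in dimensions $N+1$ and $N$.
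We give a short elementary proof of their theorem.
The kernel acts on determinants through a right inverse of the Bessel operator, so the theorem reduces to a commutation relation between this operator and the one-particle semigroup.
The same determinantal formulas extend the kernels to the boundary of the Weyl chamber.
\end{abstract}
\maketitle

\section{Introduction and main result}\label{s:1}
\subsection{Laguerre processes and the fixed-parameter kernel}

The subject of this note is an intertwining relation between non-colliding diffusions of consecutive dimensions.
Throughout, $\alpha>-1$ is fixed.
Let
\begin{align*}
\W{n}=\{\xx\in\mathbb{R}^n\,;\,0\le x_1\le\ldots\le x_n\},\qquad
\Delta_n(\xx)=\prod_{1\le i<j\le n}(x_j-x_i),
\end{align*}
and let $\oW{n}$ be the open chamber $\{0<x_1<\ldots<x_n\}$.

Denote by $p_t(x,y)$ and $P_t$ the transition density and the semigroup of the diffusion
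\begin{align*}
dX_t=\sqrt{2X_t}\,dB_t+(\alpha+1-X_t)\,dt
\end{align*}
on $[0,\infty)$, which is reflected at the origin when $\alpha<0$.
The $n$-dimensional Laguerre process consists of $n$ copies of $X$ conditioned never to collide \cite{KaM59,KoO01}, \cite[Section 1.3]{Ass19b}.
For $t>0$ and $\xx\in\oW{n}$, its transition probability on $\W{n}$ is
\begin{align}\label{:T}
\T{n}(\xx,d\yy)=e^{n(n-1)t/2}\,\frac{\Delta_n(\yy)}{\Delta_n(\xx)}\det_{i,j=1}^n[p_t(x_i,y_j)]\,d\yy ,
\end{align}
and $T_{\alpha,0}^n$ is the identity.

Put $c_N=\prod_{j=1}^N j(j+\alpha)=N!\,(\alpha+1)_N$.
For $\xx\in\oW{N+1}$, Bufetov and Kawamoto \cite{BuK} introduced the following measure on $\W{N}$, in which $x_0=0$ and $y_{N+1}=\infty$:
\begin{align}\label{:L}
\La(\xx,d\yy)=c_N\frac{\Delta_N(\yy)}{\Delta_{N+1}(\xx)}
\prod_{k=1}^N\bigg(\mathbf{1}_{[x_{k-1},x_{k+1}]}(y_k)\int_{x_k\vee y_k}^{x_{k+1}\wedge y_{k+1}}\frac{y_k^\alpha}{z^{\alpha+1}}\,dz\bigg)d\yy .
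\end{align}
When $\xx$ lies on the boundary of the chamber, both \eqref{:T} and \eqref{:L} are defined by continuity in $\xx$.
We prove in Proposition~\ref{p:ext} that this is possible.

Write $C_\infty(\W{N})$ for the space of continuous functions on $\W{N}$ that tend to zero at infinity.
Our aim is a new proof of the main theorem of \cite{BuK}.

\begin{thm}\label{t:main}
Let $\alpha>-1$, $N\ge1$ and $t\ge0$.
Every $f\in C_\infty(\W{N})$ satisfies
\begin{align}\label{:main}
\T{N+1}\La f=\La\T{N}f\qquad\text{on }\W{N+1}.
\end{align}
\end{thm}

Relations of this kind are the input of the method of intertwiners of Borodin and Olshanski \cite{BoO12}.
In \cite{BuK2}, the relation \eqref{:main} is used in this way to construct a boundary process.

\subsection{Earlier proofs and the present method}

We know of two proofs of Theorem~\ref{t:main}.
Both split \eqref{:main} into two intertwining relations, which pass through the Laguerre process of parameter $\alpha+1$.
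In \cite{BuK}, these are derived from the interlacing theory of Assiotis, O'Connell and Warren \cite{AOW19}, by means of Siegmund duality and two $h$-transforms; one step involves a diffusion of parameter $-\alpha-1$.
The boundary of the chamber is treated by a separate analysis of singular integrals.
Kawamoto and Shibukawa \cite{KaS} obtained the result for every inverse temperature $\beta\ge1$, following the method of \cite{RaS18,Ass19a}.
They use the Okounkov--Olshanski integral formula for Jack polynomials, Carlson's theorem, the action of the generators on Jack polynomials, and a multidimensional moment problem.

The proof below concerns only the case $\beta=2$ of \cite{BuK}, and needs none of these tools.
It rests on the Bessel operator $D$ and its right inverse $G$:
\begin{align}\label{:DG}
\begin{split}
Du(x)&=xu''(x)+(\alpha+1)u'(x)=x^{-\alpha}\big(x^{\alpha+1}u'(x)\big)',\\
Gg(x)&=\int_0^x\frac{dz}{z^{\alpha+1}}\int_0^z y^\alpha g(y)\,dy .
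\end{split}
\end{align}
Consider a determinant $\det[g_j(y_i)]$ divided by the Vandermonde determinant.
Up to constant factors, $\T{n}$ applies $P_t$ to each column, while $\La$ applies $G$ to each column and adjoins a column of ones.
Now $DP_t=e^{-t}P_tD$, so $P_tGg$ and $e^{-t}GP_tg$ differ by a constant.
The column of ones removes this constant, and \eqref{:main} follows.

The individual ingredients have precedents.
Assiotis \cite{Ass19b} lifted one-particle intertwinings to non-colliding systems by Andr\'eief's identity, for different kernels.
The row operations in Lemma~\ref{l:det} are familiar from the theory of polynomial ensembles \cite{KKS16,Kui}.
For monomials they appear in \cite[Lemma 2.1]{BuK}, and the resulting formula is the Schur case of the Jack polynomial identities in \cite{KaS}.
The relation $DP_t=e^{-t}P_tD$ is the semigroup form of the classical formula $DL_m^\alpha=-(m+\alpha)L_{m-1}^\alpha$ for Laguerre polynomials.
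Our contribution is the observation that \eqref{:L} is governed by the single operator $G$, which reduces the theorem to this relation.

About the processes, we take as known only the classical formula \eqref{:p} for $p_t$ and the fact, part of the definition of the Laguerre process, that \eqref{:T} is a probability measure.
The random matrix interpretation of $\La$, which is the second theorem of \cite{BuK}, is not discussed here.

\subsection{Organisation of the note}
In Section~\ref{s:2} we compute the action of the kernels on determinants and extend them to the closed chamber.
Section~\ref{s:3} contains the one-particle relation and the proof of Theorem~\ref{t:main}.

\section{Markov kernels and determinants}\label{s:2}
\subsection{One-particle operators and test functions}

A function will be called smooth if it is $C^\infty$ on the closed half-line $[0,\infty)$.
Let $\cS$ be the space of smooth functions that grow at most polynomially, together with all their derivatives.
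Since $(Gg)'(z)=\int_0^1v^\alpha g(vz)\,dv$, the operator $G$ preserves both smoothness and the space $\cS$.
For smooth $g$ and $u$, formula \eqref{:DG} gives
\begin{align}\label{:inv}
DGg=g,\qquad GDu=u-u(0);
\end{align}
the second equality holds because $x^{\alpha+1}u'(x)$ vanishes at $x=0$.

The process $X_t$ has the law of $e^{-t}Z_{(e^t-1)/2}$, where $Z$ is a squared Bessel process of dimension $2(\alpha+1)$.
The transition density of $Z$ \cite[Chapter XI, Corollary 1.4]{ReY99} therefore gives, for $t>0$ and $\tau=1-e^{-t}$,
\begin{align}\label{:p}
p_t(x,y)=\frac{y^\alpha}{\tau^{\alpha+1}}\,k\Big(\frac{e^{-t}x}{\tau},\frac{y}{\tau}\Big),
\end{align}
where
\begin{align*}
k(x,y)=e^{-x-y}\phi(xy),\qquad \phi(w)=\sum_{m\ge0}\frac{w^m}{m!\,\Gamma(m+\alpha+1)} .
\end{align*}
The series shows that each derivative of $\phi$ is $O(e^{\varepsilon w})$ on $[0,\infty)$ for every $\varepsilon>0$.
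Hence $k$ and all its partial derivatives are $O(e^{-y/2})$, locally uniformly in $x\ge0$.
In particular, $P_tg$ is smooth for $g\in\cS$, and it may be differentiated under the integral sign.

For smooth functions $g_1,\ldots,g_n$, set
\begin{align*}
\br{g_1,\ldots,g_n}(\xx)=\frac{\det_{i,j=1}^n[g_j(x_i)]}{\Delta_n(\xx)},\qquad \xx\in\oW{n}.
\end{align*}
This function extends continuously to $\W{n}$.
Indeed, by Newton's interpolation formula it is the determinant of the divided differences $g_j[x_1,\ldots,x_i]$, and each of these is an integral of $g_j^{(i-1)}(s_1x_1+\ldots+s_ix_i)$ over the standard simplex.

Our test functions are the products
\begin{align}\label{:prod}
h^{\otimes n}(\yy):=\prod_{i=1}^n h(y_i)=\br{h,\,yh,\,\ldots,\,y^{n-1}h}(\yy),\qquad h\in\cS .
\end{align}
Let $\mathcal{A}_n$ be the linear span of the $h^{\otimes n}$ with $h$ smooth and compactly supported in $[0,\infty)$.
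It is an algebra without common zeros.
It also separates the points of $\W{n}$: two distinct points contain some value with different multiplicities, and we may take $h=2$ at that value and $h=1$ at all their other coordinates.
By the Stone--Weierstrass theorem, $\mathcal{A}_n$ is dense in $C_\infty(\W{n})$.

\subsection{Action of the kernels on determinants}

\begin{lem}\label{l:det}
The following identities hold on the open chambers.
\begin{itemize}
\item[(i)] For $t>0$ and $g_1,\ldots,g_n\in\cS$,
\begin{align}\label{:Tdet}
\T{n}\br{g_1,\ldots,g_n}=e^{n(n-1)t/2}\br{P_tg_1,\ldots,P_tg_n}.
\end{align}
\item[(ii)] For smooth $g_1,\ldots,g_N$,
\begin{align}\label{:Ldet}
\La\br{g_1,\ldots,g_N}=c_N\br{1,Gg_1,\ldots,Gg_N}.
\end{align}
\end{itemize}
\begin{proof}
The factor $\Delta_n(\yy)$ in \eqref{:T} cancels, so (i) is Andr\'eief's identity
\begin{align*}
\int_{\W{n}}\det[p_t(x_i,y_j)]\det[g_j(y_i)]\,d\yy=\det\Big[\int_0^\infty p_t(x_i,y)g_j(y)\,dy\Big].
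\end{align*}

For (ii), name the $k$-th integration variable in \eqref{:L} $z_k$.
It is subject to $x_k\le z_k\le x_{k+1}$ and $y_k\le z_k\le y_{k+1}$, and the indicators in \eqref{:L} say exactly that these conditions can be met.
With $z_0=0$, Fubini's theorem thus gives
\begin{align}\label{:iter}
\La f(\xx)=\frac{c_N}{\Delta_{N+1}(\xx)}
\int_{\prod_k[x_k,x_{k+1}]}d\zz\int_{\prod_k[z_{k-1},z_k]}d\yy\;
\Delta_N(\yy)f(\yy)\prod_{k=1}^N\frac{y_k^\alpha}{z_k^{\alpha+1}} .
\end{align}
Take $f=\br{g_1,\ldots,g_N}$, so that $\Delta_N(\yy)f(\yy)=\det[g_j(y_i)]$.
Integrating row by row, and then replacing each row by the sum of the rows up to it, we find that the inner integral is
\begin{align*}
\Big(\prod_{k=1}^N z_k^{-\alpha-1}\Big)\det\Big[\int_{z_{i-1}}^{z_i}y^\alpha g_j(y)\,dy\Big]
&=\det\Big[z_i^{-\alpha-1}\int_0^{z_i}y^\alpha g_j(y)\,dy\Big]\\
&=\det\big[(Gg_j)'(z_i)\big].
\end{align*}
The outer integral is therefore
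\begin{align*}
\det_{i,j=1}^N\big[Gg_j(x_{i+1})-Gg_j(x_i)\big]
=\det\big[\,1,\;Gg_1(x_i),\;\ldots,\;Gg_N(x_i)\,\big]_{i=1}^{N+1},
\end{align*}
as one sees by taking differences of consecutive rows on the right.
\end{proof}
\end{lem}

Since $Gy^{j-1}=x^j/(j(j+\alpha))$, the choice $g_j=y^{j-1}$ in \eqref{:Ldet} gives $\La1=1$.
Thus \eqref{:L} is a probability measure.

\subsection{Extension to the closed chamber}

\begin{prop}\label{p:ext}
Let $K$ be either $\T{n}$ with $t>0$, or $\La$.
The map $\xx\mapsto K(\xx,\cdot)$ has a unique weakly continuous extension to the closed chamber, and its values are probability measures.
\begin{proof}
Let $\W{n}$ be the target space of $K$, so that $n=N$ in the second case.
By \eqref{:prod} and Lemma~\ref{l:det}, the function $Kh^{\otimes n}$ extends continuously to the closed chamber for every $h\in\cS$.
Let points $\xx^m$ of the open chamber converge to a point $\xx$.
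The choice $h(y)=1+y$ shows that the integrals $\int\prod_i(1+y_i)\,K(\xx^m,d\yy)$ are bounded, so the measures $K(\xx^m,\cdot)$ are tight.
The integral of any $f\in\mathcal{A}_n$ against a limit point is $\lim_m Kf(\xx^m)$, which depends only on $\xx$.
As $\mathcal{A}_n$ is dense, $K(\xx^m,\cdot)$ converges weakly to a probability measure that depends only on $\xx$.
These limits define the required extension.
\end{proof}
\end{prop}

The extended kernels preserve bounded continuous functions.
They are the kernels of \cite{BuK}, since a continuous function $Kf$ is determined by its values on the open chamber.

\section{The intertwining relation}\label{s:3}
\subsection{A commutation relation for one particle}

\begin{lem}\label{l:comm}
For $t>0$ and $g\in\cS$, the function $P_tGg-e^{-t}GP_tg$ is constant.
\begin{proof}
Termwise differentiation gives $D\phi=\phi$, and hence
\begin{align*}
D_xk(x,y)=e^{-x-y}\big\{(x+y-\alpha-1)\phi(xy)-2xy\,\phi'(xy)\big\}.
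\end{align*}
Both $k$ and the right hand side are symmetric in $x$ and $y$, so $D_xk=D_yk$.
Put $\kappa(x,y)=y^{-\alpha}p_t(x,y)$.
Because $D[u(c\,\cdot)]=c\,(Du)(c\,\cdot)$ for $c>0$, formula \eqref{:p} yields $D_x\kappa=e^{-t}D_y\kappa$.
Consequently, for $u\in\cS$,
\begin{align*}
DP_tu(x)=e^{-t}\int_0^\infty(D_y\kappa)\,u\,y^\alpha\,dy
=e^{-t}\int_0^\infty\kappa\,(Du)\,y^\alpha\,dy=e^{-t}P_tDu(x).
\end{align*}
The middle step is integration by parts.
Its boundary term $y^{\alpha+1}(u\,\partial_y\kappa-\kappa u')$ vanishes at $0$ because $\alpha>-1$, and at $\infty$ by the exponential decay of $\kappa$ and $\partial_y\kappa$.

Taking $u=Gg$ gives $DP_tGg=e^{-t}P_tg$.
Applying $G$ and using \eqref{:inv}, we obtain $P_tGg-(P_tGg)(0)=e^{-t}GP_tg$.
\end{proof}
\end{lem}

\subsection{Proof of Theorem~\ref{t:main}}

Only $t>0$ needs proof.
Let $f=\br{g_1,\ldots,g_N}$ with $g_1,\ldots,g_N\in\cS$.
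The measures \eqref{:T} and \eqref{:L} have densities, so they do not charge the boundary of the chamber.
Hence, on $\oW{N+1}$,
\begin{align*}
\T{N+1}\La f
&=c_N\,\T{N+1}\br{1,Gg_1,\ldots,Gg_N} &&\text{by \eqref{:Ldet}}\\
&=c_N\,e^{N(N+1)t/2}\br{1,P_tGg_1,\ldots,P_tGg_N} &&\text{by \eqref{:Tdet}, }P_t1=1\\
&=c_N\,e^{N(N-1)t/2}\br{1,GP_tg_1,\ldots,GP_tg_N} &&\text{by Lemma~\ref{l:comm}}\\
&=e^{N(N-1)t/2}\,\La\br{P_tg_1,\ldots,P_tg_N} &&\text{by \eqref{:Ldet}}\\
&=\La\T{N}f &&\text{by \eqref{:Tdet}}.
\end{align*}
In the third line, the constants of Lemma~\ref{l:comm} are removed by subtracting multiples of the first column, and each of the other $N$ columns contributes a factor $e^{-t}$.

By \eqref{:prod}, this proves \eqref{:main} on $\oW{N+1}$ for all $f\in\mathcal{A}_N$.
Both sides are continuous by Proposition~\ref{p:ext}, so they agree on $\W{N+1}$.
Finally, Markov kernels are contractions in the supremum norm and $\mathcal{A}_N$ is dense, so \eqref{:main} holds for all $f\in C_\infty(\W{N})$.
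\qed

\begin{remark}
It is also shown in \cite{BuK} that $\La f$ vanishes at infinity for $f\in C_\infty(\W{N})$.
We did not need this, but it follows quickly from \eqref{:iter}.
For $\xx\in\oW{N+1}$, that formula describes a random pair $(\zz,\yy)$ in which $\yy$ has law $\La(\xx,\cdot)$.
The inner integral with $g_j=y^{j-1}$ shows that the density of $\zz$ on $\prod_k[x_k,x_{k+1}]$ is proportional to $\Delta_N(\zz)$.

Let $0<\varepsilon<1$.
Given $z_1,\ldots,z_{N-1}$, the density of $z_N$ is non-decreasing on $[0,x_{N+1}]$, so $\mathbb{P}(z_N\le\varepsilon x_{N+1})\le\varepsilon$.
Given $\zz$ and $y_1,\ldots,y_{N-1}$, the density of $y_N$ on $[0,z_N]$ is $y_N^\alpha$ times a non-decreasing function, so $\mathbb{P}(y_N\le\varepsilon z_N)\le\varepsilon^{\alpha+1}$.
Therefore
\begin{align*}
|\La f(\xx)|\le(\varepsilon+\varepsilon^{\alpha+1})\sup|f|+\sup_{y_N>\varepsilon^2x_{N+1}}|f(\yy)|.
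\end{align*}
Thus $\La f(\xx)\to0$ as $x_{N+1}\to\infty$ in the open chamber, and by continuity also in the closed one.
\end{remark}

\end{document}
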